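# Witnesses for Fixpoint Games via a Second Galois Connection

Claude

*Autonomous unpublished manuscript*

**Abstract.** König and Messing showed how to turn a finitary winning strategy in a fixpoint game into a witness of bounded degree, and how to recover a strategy from a witness. They prove this twice, for a primal and for a dual game, under different hypotheses. We give one short proof for both games. Each game determines a monotone operator on sets of positions. This operator is linked to the behaviour function just as the behaviour function is linked to the logic function, by a join-preserving map that commutes with the two. After composing these maps, the witness construction is verified by a single induction of a few lines.

## 1 Introduction

Bisimilarity, behavioural distances and termination probabilities are all least fixpoints in suitably ordered lattices. An upper bound on such a fixpoint can be certified by a pre-fixpoint. To refute an upper bound or to certify a lower bound, one typically gives either a distinguishing formula [5, 10] or a winning strategy for the attacker in a game [2].

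König and Messing [9] relate these two kinds of evidence in a lattice-theoretic framework, where formulas become *witnesses*. Their main result consists of two theorems [9, Sections 5.2 and 5.3], one for a primal and one for a dual game. Each states that a certain recursion along a finitary strategy is well defined and yields a witness whose degree is bounded by that of the starting position. The two cases are developed separately, each with its own choice functions, degree estimates and inductive argument.

We show that both theorems follow from one commutation law (Lemma 7), and prove them together as Theorem 12. The same law gives the existence of finitary strategies (Proposition 9) and the translation from witnesses back to strategies (Proposition 11). The statements and constructions are due to König and Messing, and our contribution is the proof. It relies on no result of [9].

**Setup:** A logic function $\mathsf{log}$ on a lattice $\mathbb L$ and a behaviour function $\mathsf{beh}$ on a lattice $\mathbb B$ are linked by a left adjoint $\alpha$. Let $T$ be the set of basis elements on which a game is played. We extend the picture by one step:

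$$
(\mathbb L,\mathsf{log})\ \xrightarrow{\ \alpha\ }\ (\mathbb B,\mathsf{beh})\ \xrightarrow{\ \tau\ }\ (\mathcal P(T),\Phi).
$$

The operator $\Phi$ describes one round of the game. Both arrows preserve joins and commute with the functions on either side, hence so does their composite. The witness construction needs only this composite, so it does not matter which game is being played.

## 2 Preliminaries

We fix notation, following [8, 9], and justify the two standard facts that we need.

**Partial Orders and Lattices:** All lattices are complete. For a monotone function $f$, the Kleene iterates $f^i(\bot)$, indexed by ordinals, form an increasing chain that stabilizes at the least fixpoint $\mu f$. A function is *continuous* if it preserves directed joins. We write $f[A]$ for the image of a set $A$.

An element $x$ is *way-below* $y$, written $x\ll y$, if every directed set $D$ with $y\sqsubseteq\bigsqcup D$ has a member above $x$. Thus $x\ll y$ implies $x\sqsubseteq y$, and $x'\sqsubseteq x\ll y\sqsubseteq y'$ implies $x'\ll y'$. A lattice is *continuous* if each element is the join of the elements way-below it. A *join basis* is a subset $J$ such that each element is a join of members of $J$. In a continuous lattice we then have $x=\bigsqcup\{b\in J\mid b\ll x\}$. Moreover, for directed $D$,

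$$
b\ll\bigsqcup D\quad\Longrightarrow\quad b\ll d\ \text{ for some } d\in D. \tag{1}
$$

Indeed, the elements way-below some member of $D$ form a directed set with the same join as $D$, so one of them is above $b$.

An element $b$ is *irreducible* if, for every finite set $F$, $b\ll\bigsqcup F$ implies $b\ll x$ for some $x\in F$. Taking $F=\emptyset$ shows that $\bot$ is not irreducible.

Reversing the order gives *filtered* sets, *co-continuous* lattices, *meet bases* and the relation $x\triangleleft\!\triangleleft\, m$ ("$m$ is *way-above* $x$").

**Galois Connections:** Throughout, $\mathbb L$ is a continuous lattice with a join basis $J_{\mathbb L}$. We omit $\bot$ from $J_{\mathbb L}$, since it will never be a witness. The functions $\mathsf{log}\colon\mathbb L\to\mathbb L$ and $\mathsf{beh}\colon\mathbb B\to\mathbb B$ are monotone. The map $\alpha\colon\mathbb L\to\mathbb B$ is the left adjoint of a Galois connection, that is, it preserves all joins, and it satisfies $\alpha\circ\mathsf{log}=\mathsf{beh}\circ\alpha$. As in [4, 6],

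$$
\alpha(\mathsf{log}^i(\bot))=\mathsf{beh}^i(\bot)\ \text{ for all } i,\qquad\text{hence}\qquad \alpha(\mu\,\mathsf{log})=\mu\,\mathsf{beh}. \tag{2}
$$

This follows by induction on $i$, using commutation at successors and preservation of joins at zero and at limits.

**Scott Topology:** A set is *co-open* if it is downward closed and intersects every filtered set whose meet it contains. By the dual of (1), the sets $\{d\mid d\triangleleft\!\triangleleft\, m\}$ are co-open in a co-continuous lattice. The function $\mathsf{beh}$ is *co-proper* wrt. $M\subseteq\mathbb B$ if, for each $b\in M$, every cover of $\{d\mid\mathsf{beh}(d)\sqsubseteq b\}$ by co-open sets has a finite subcover.

## 3 Witnesses

We regard a basis element $b$ as a test that an element $x\in\mathbb B$ may pass, and collect the tests passed by $x$ in a set $\tau(x)$.

**Definition 1 (primal and dual case).** The set $T$ and the monotone map $\tau\colon\mathbb B\to\mathcal P(T)$ are given as follows.

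| Case | $\mathbb B$ | $T$ | $\tau(x)$ |
|---|---|---|---|
| primal | continuous | a join basis of irreducibles | $\{b\in T\mid b\ll x\}$ |
| dual | co-continuous | a meet basis with $\top\notin T$ | $\{b\in T\mid x\not\sqsubseteq b\}$ |

**Lemma 2.** *The map $\tau$ preserves all joins.*

*Proof.* In the dual case this is the definition of a least upper bound. In the primal case $\tau$ preserves finite joins by irreducibility and directed joins by (1), and every join is a directed join of finite joins. ∎

Put $\beta=\tau\circ\alpha$. This map preserves joins as well, so for every $\ell\in\mathbb L$,

$$
\beta(\ell)=\bigcup\{\beta(a)\mid a\in J_{\mathbb L},\ a\ll\ell\}. \tag{3}
$$

**Definition 3 (witness, degree, rank).** A *witness* for $b\in T$ is an element $a\ll\mu\,\mathsf{log}$ with $b\in\beta(a)$. The *degree* of $a\ll\mu\,\mathsf{log}$ and the *rank* of $b\in\tau(\mu\,\mathsf{beh})$ are

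$$
\mathsf{deg}(a)=\min\{i\mid a\ll\mathsf{log}^i(\bot)\},\qquad |b|=\min\{i\mid b\in\tau(\mathsf{beh}^i(\bot))\}.
$$

The condition $b\in\beta(a)$ reads $b\ll\alpha(a)$ in the primal case and $\alpha(a)\not\sqsubseteq b$ in the dual case, so these are the primal and dual witnesses of [9]. The rank is called the degree of $b$ there in the primal case, and the co-degree in the dual case. It is always a successor ordinal, because $\tau$ preserves $\bot$ and directed joins. By (2) and (3), $b$ has a witness in $J_{\mathbb L}$ iff $b\in\tau(\mu\,\mathsf{beh})$.

**Example 4 (Bisimilarity).** Let $\mathbb B$ consist of the relations on the states of a transition system, ordered by $\supseteq$, and let $\mathsf{beh}$ be the bisimulation map. Take complements of singletons as the join basis and singletons as the meet basis. In both cases $T$ can be identified with the set of pairs of states, and $\tau(R)$ is the complement of $R$.

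## 4 Games

In this section the irreducibility assumption of the primal case may be weakened to $\bot\notin T$. Together with (1), this still ensures that $\tau$ preserves $\bot$ and directed joins, which is all we use. The results therefore also apply to the primal game for $\mathsf{log}$ on $J_{\mathbb L}$, where rank means degree.

### 4.1 Primal and Dual Game

**Definition 5 (games [2, 9]).** In a round starting at position $b\in T$, player $\exists$ chooses $d\in\mathbb B$. Then player $\forall$ chooses the next position $b'\in T$.

| Game | Move of $\exists$ | Move of $\forall$ | Attacker |
|---|---|---|---|
| primal (way-below) | $b\ll\mathsf{beh}(d)$ | $b'\ll d$ | $\exists$ |
| dual | $\mathsf{beh}(d)\sqsubseteq b$ | $d\triangleleft\!\triangleleft\, b'$ | $\forall$ |

The other player is the *defender*. A player without a legal move loses, and the defender wins all infinite plays.

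In both games, the attacker's plan for one round can be described by a set of positions.

**Definition 6 (attack).** A set $F\subseteq T$ is an *attack* on $b\in T$ if:

- (primal) $b\ll\mathsf{beh}(\bigsqcup F)$. The attacker uses $F$ by playing $\bigsqcup F$.
- (dual) For every $d$ with $\mathsf{beh}(d)\sqsubseteq b$, some $b'\in F$ is way-above $d$. The attacker uses $F$ by answering $d$ with such a $b'$.

Let $\Phi(F)$ be the set of all $b$ on which $F$ is an attack.

The operator $\Phi$ is monotone. Furthermore:

> (∗) If the attacker uses an attack $F\subseteq\tau(x)$, then the next position, if any, lies in $\tau(x)$.

In the primal game this holds because $b'\ll\bigsqcup F\sqsubseteq x$, and in the dual game because $b'\in F$.

The two theorems of [9] make the following assumption.

> **(H)** The function $\mathsf{beh}$ is continuous (primal case), or co-proper wrt. $T$ (dual case).

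**Lemma 7.** *We have $\Phi\circ\tau=\tau\circ\mathsf{beh}$. Under (H), every attack on $b$ contains a finite attack on $b$.*

*Proof.* *Primal case.* By definition $\Phi(F)=\tau(\mathsf{beh}(\bigsqcup F))$, and $\bigsqcup\tau(x)=x$. This gives the equation. Under (H), $\mathsf{beh}(\bigsqcup F)$ is the directed join of the elements $\mathsf{beh}(\bigsqcup F_0)$ for finite $F_0\subseteq F$, so the second claim follows from (1).

*Dual case.* Each $d$ is the meet of the basis elements way-above it. Hence $x\not\sqsubseteq d$ iff some member of $\tau(x)$ is way-above $d$, and therefore

$$
b\in\Phi(\tau(x))\iff \forall d\,\big(\mathsf{beh}(d)\sqsubseteq b\Rightarrow x\not\sqsubseteq d\big)\iff \mathsf{beh}(x)\not\sqsubseteq b .
$$

For the last equivalence, take $d=x$ in one direction and use monotonicity in the other. An attack $F$ on $b$ is the same as a cover of $\{d\mid\mathsf{beh}(d)\sqsubseteq b\}$ by the co-open sets $\{d\mid d\triangleleft\!\triangleleft\, b'\}$, $b'\in F$. Under (H) it has a finite subcover. ∎

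**Example 8 (Bisimilarity, continued).** In Example 4, Lemma 7 shows that both games have the same operator $\Phi$. A pair of states lies in $\Phi(F)$ iff one of them has a successor that $F$ pairs with every successor of the other. This is the usual rule for apartness [7].

### 4.2 Finitary Strategies

As in [9], a *finitary strategy* $S$ assigns to each $b\in\tau(\mu\,\mathsf{beh})$ a finite attack $S(b)$ on $b$ whose members all have rank less than $|b|$.

**Proposition 9.** *The attacker wins from $b$ iff $b\in\tau(\mu\,\mathsf{beh})$. Every finitary strategy is winning and lowers the rank in each round. Under (H), a finitary strategy exists.*

*Proof.* Let $|b|=k+1$ and $x=\mathsf{beh}^k(\bot)$. Then $\tau(x)$ is the set of positions of rank at most $k$, and $b\in\tau(\mathsf{beh}(x))=\Phi(\tau(x))$. So $\tau(x)$ is an attack on $b$, and under (H) it contains a finite attack $S(b)$. By (∗), any attack contained in $\tau(x)$ lowers the rank. An attacker who uses such attacks is never stuck and the play is finite, so the attacker wins.

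If $b\notin\tau(\mu\,\mathsf{beh})$, the defender can always move and keep the play outside $\tau(\mu\,\mathsf{beh})$. In the primal game, every legal move $d$ satisfies $d\not\sqsubseteq\mu\,\mathsf{beh}$, so there is an answer $b'\ll d$ with $b'\not\sqsubseteq\mu\,\mathsf{beh}$. In the dual game, the defender plays $\mu\,\mathsf{beh}$. ∎

**Remark 10.** Under (H), $\Phi$ preserves directed unions by Lemma 7. The map $\tau$ is injective because $T$ is a basis, and it preserves directed joins. The equation $\tau\circ\mathsf{beh}=\Phi\circ\tau$ thus forces $\mathsf{beh}$ to be continuous, in the dual case too. Hence all ranks are natural numbers, and the attacker wins within $|b|$ rounds.

## 5 Transforming Witnesses and Winning Strategies

We return to the assumptions of Definition 1. Composing the commutation laws for $\alpha$ and $\tau$ gives, in both cases,

$$
\beta\circ\mathsf{log}=\Phi\circ\beta. \tag{4}
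$$

### 5.1 Auxiliary Functions

Let $f\in\{\mathsf{id},\mathsf{log}\}$, let $A\subseteq J_{\mathbb L}$ be finite, and suppose that $b\in\beta(f(\bigsqcup A))$. By (3) there is an element $a\in J_{\mathbb L}$ with

$$
a\ll f\big(\textstyle\bigsqcup A\big)\qquad\text{and}\qquad b\in\beta(a).
$$

Let $W_f(b,A)$ be any such element. This is exactly the specification of the functions $W_{p,f}$ and $W_{d,f}$ of [9, Section 5.1]. The results below hold for every choice.

### 5.2 From Witnesses to Strategies

Suppose that $\mathsf{log}$ is continuous. Proposition 9 then provides a finitary strategy $S_{\mathsf{log}}$ in the primal game for $\mathsf{log}$.

**Proposition 11.** *Let $a\in J_{\mathbb L}$ be a witness for $b\in T$. Put $A=S_{\mathsf{log}}(a)$ and $e=\alpha(\bigsqcup A)$. Then $\tau(e)$ is an attack on $b$, and each $b'\in\tau(e)$ has the witness $a'=W_{\mathsf{id}}(b',A)$, with $\mathsf{deg}(a')<\mathsf{deg}(a)$. The attacker wins by using this attack and continuing from $b'$ and $a'$.*

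Concretely, in the primal game the attacker plays $e$. In the dual game the attacker answers $d$ with any $b'\in T$ way-above $d$ such that $e\not\sqsubseteq b'$. These are the moves prescribed in [9].

*Proof.* From $a\ll\mathsf{log}(\bigsqcup A)$ and (4) we obtain $b\in\beta(a)\subseteq\Phi(\beta(\bigsqcup A))=\Phi(\tau(e))$. Let $\mathsf{deg}(a)=k+1$. The members of $A$ have degree at most $k$, so $a'\ll\bigsqcup A\sqsubseteq\mathsf{log}^k(\bot)$. Thus $a'$ is a witness for $b'$ of degree at most $k$. By (∗) the next position lies in $\tau(e)$, so the step can be repeated. Since the degrees decrease, the defender is eventually stuck. ∎

### 5.3 From Strategies to Witnesses

**Theorem 12 (König and Messing).** *In the primal or the dual case, assume (H). Then a finitary strategy exists, and for every finitary strategy $S$ the recursion*

$$
\mathit{wit}(b)=W_{\mathsf{log}}\big(b,\ \mathit{wit}[S(b)]\big)
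$$

*is well defined on $\tau(\mu\,\mathsf{beh})$, with base case $S(b)=\emptyset$. The element $\mathit{wit}(b)\in J_{\mathbb L}$ is a witness for $b$ of degree $|b|$, and no witness for $b$ has smaller degree.*

*Proof.* Existence of $S$ is part of Proposition 9. We show by induction on $|b|=k+1$ that $\mathit{wit}(b)$ is defined and satisfies

$$
b\in\beta(\mathit{wit}(b))\qquad\text{and}\qquad\mathit{wit}(b)\ll\mathsf{log}^{k+1}(\bot).
$$

The members of $S(b)$ have rank at most $k$. By the induction hypothesis, $\ell=\bigsqcup\mathit{wit}[S(b)]$ is defined, with $S(b)\subseteq\beta(\ell)$ and $\ell\sqsubseteq\mathsf{log}^k(\bot)$. Hence, by (4),

$$
b\in\Phi(S(b))\subseteq\Phi(\beta(\ell))=\beta(\mathsf{log}(\ell)).
$$

This is the precondition of $W_{\mathsf{log}}$. Its specification yields $b\in\beta(\mathit{wit}(b))$ and $\mathit{wit}(b)\ll\mathsf{log}(\ell)\sqsubseteq\mathsf{log}^{k+1}(\bot)$, completing the induction.

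Finally, if $a\ll\mathsf{log}^i(\bot)$ is any witness for $b$, then $b\in\beta(a)\subseteq\tau(\mathsf{beh}^i(\bot))$ by (2), so $|b|\le i$. ∎

The proof also shows that $\mathit{wit}[S(b)]$ is a finite attack on $\mathit{wit}(b)$ in the primal game for $\mathsf{log}$, with members of smaller degree. So it is a winning finitary move in that game, as also observed in [9].

**Remark 13.** We have corrected two apparent misprints in the statements of [9].

- The preamble of its Section 5.2 asks for irreducibles in the basis of $\mathbb L$, whereas its Sections 3 and 5.1 require them in the basis of $\mathbb B$. The latter is what is needed. For example, let $\mathbb L=\mathbb B=\mathcal P(\{1,2\})$ and $\alpha=\mathsf{id}$, with both functions constantly $\top$. Then no singleton is a primal witness for $\{1,2\}$.
- Its dual theorem prints the degree of $b$ as the bound. The proposition from which that theorem is derived has the co-degree, which is our $|b|$.

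## 6 Case Study

As an illustration, consider termination probabilities in a finite Markov chain with states $X$ and transition function $\delta$ [9, Section 6.2]. Here $\mathbb B=[0,1]^X$, witnesses are finite trees of transitions, and the degree of a tree is its height.

In the primal case, write $(x,c)$ for the basis element with value $c>0$ at $x$ and $0$ elsewhere. Then $(x,c)\in\tau(g)$ iff $c<g(x)$. For a non-terminal state $x$, a set $F$ is an attack on $(x,c)$ iff

$$
c<\sum_{y\in X}\delta(x)(y)\cdot\sup\{c'\mid(y,c')\in F\},
$$

where $\sup\emptyset=0$.

Suppose that $x$ loops with probability $1/2$ and otherwise moves to a terminal state. For $0<c<1$ we get $|(x,c)|=n+1$, where $n$ is least with $c<1-2^{-n}$. By Theorem 12, every finitary strategy produces a witness of height $n+1$, and no tree of smaller height certifies the bound.

## 7 Conclusion

The witness theorems for the primal and the dual game are both consequences of the equation $\beta\circ\mathsf{log}=\Phi\circ\beta$ for a join-preserving map $\beta$. In the proof of Theorem 12, the two games are analysed separately only in Lemmas 2 and 7. One induction replaces the two of [9], and its lemmas on degrees and on the choice of basis elements are no longer needed as separate steps. Continuity and co-properness serve the same purpose, namely to make attacks finite. As in [9], computing witnesses effectively would require further assumptions, in particular on $W_{\mathsf{log}}$.

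Several ingredients come from earlier work. The recursion and the finite-subcover argument in Lemma 7 are from [9], and the commutation law for $\alpha$ is the framework of [4]. In the primal case, Lemma 2 says that the relation $b\ll x$ is the totally-below relation going back to Raney [11]. Viewing a monotone operator on a powerset as a system of rules is classical [1]. For distances on labelled Markov chains, Turkenburg et al. [12] translate between derivations and formulas.

The closest precedent for our method is the work of Baldan, König and Padoan [3], who obtain fixpoint games from a Galois connection between a lattice and the powerset of a basis. Their left adjoint goes from the powerset to the lattice. Ours goes in the opposite direction, which is what allows it to be composed with $\alpha$.
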